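# A short proof of the involutive completion theorem, and a necessary correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Seiler's completion theorem says that the involutive completion algorithm terminates with an involutive basis, for every constructive Noetherian division and every polynomial algebra of solvable type over a field. We prove it from the definitions, using one inductive lemma and no monomial completion theory. The algorithm calls an autoreduction subroutine that the original paper only sketches, and the choice of subroutine matters. With the version specified here, the theorem holds under exactly the original hypotheses. With the version Seiler suggests, it holds for all divisions named in his paper that satisfy those hypotheses, but we show that it is false in general.

## 1. Known results and what is new

Gerdt and Blinkov [GB1], building on Janet's work, introduced involutive divisions and the notions of continuity, constructivity and Noetherianity. They gave completion algorithms for commutative polynomials [GB1, GB2]; see also [G]. Seiler extended the theory to algebras of solvable type [S1], and [S2, Chapter 4] is a textbook account. The central result of [S1] is Theorem 7.4, on the termination and correctness of Algorithm 3. The later completion results of that paper, for semigroup orders and coefficient rings, refer back to its proof.

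That proof rests on four arguments, each of which constructs its own chains of prolongations:

- local involution implies involution for monomials (Proposition 6.3, after [GB1, Theorem 4.10]);
- monomial completion terminates (Proposition 6.8, after [GB1, Theorem 4.14]);
- it still terminates when autoreductions are interleaved (Remark 6.9);
- local involution implies involution for polynomials (Proposition 7.2 and Corollary 7.3).

This paper makes two contributions.

**A shorter proof.** Continuity is used once, in a lemma that serves both correctness and termination. Constructivity is also used once. Its consequence (∗) below bounds both the number of insertions and the number of reductions. The only outside result needed is Dickson's lemma.

**A correction.** For the autoreduction subroutine, [S1] suggests "the standard algorithm with the ordinary divisibility replaced by involutive divisibility". Read this way, Theorem 7.4 and Remark 6.9 are false, as Theorem 2 shows. So any valid proof must either specify the subroutine differently or restrict the division. Theorem 1 covers both options. I know of no earlier counterexample.

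Several ingredients are borrowed. Stabilising the leading ideal is the opening step of the known termination proofs. The fact that a least missing prolongation lies in every completion is from [GB1]. Induction on leading monomials and on ordered rules is familiar from diamond lemma arguments; see, for example, [CL]. Ordinary autoreduction within a completion is classical for Janet's algorithm [R].

## 2. Definitions and statements

### Algebras

Let $k$ be a field and $\prec$ a term order. Write $\operatorname{lm} f$ for the leading monomial of $f$, without its coefficient. An *algebra of solvable type* is the left vector space $P=k[x_1,\dots,x_n]$ with a unital ring product $\star$ such that
$$c\star f=cf\quad(c\in k),\qquad \operatorname{lm}(f\star g)=\operatorname{lm}f\cdot\operatorname{lm}g\quad(f,g\ne0).$$
The variables need not commute with each other or with scalars. Juxtaposition of monomials always means the commutative product.

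For a set $U$ of monomials, $\langle U\rangle$ is the set of their monomial multiples. Dickson's lemma says that ascending chains of such sets stabilise. It also implies that $\prec$ is a well-order.

### Divisions

An *involutive division* assigns a set of *multiplicative* variables to each element $u$ of each finite set $U$ of monomials. The *cone* $C_U(u)$ consists of the products of $u$ with monomials in these variables. The axioms are:

- **(D1)** Two cones of $U$ are disjoint or nested.
- **(D2)** If $u\in U\subseteq W$, then $C_W(u)\subseteq C_U(u)$.

We call $u$ an *involutive divisor in $U$* of each element of $C_U(u)$, and put $C(U)=\bigcup_{u\in U}C_U(u)$. A *prolongation* of $u\in U$ is a product $xu$ with $x$ a non-multiplicative variable for $u$. Write $u\to u'$ if some prolongation of $u$ lies in $C_U(u')$. The division is:

- *continuous* if this directed graph on $U$ is acyclic for every $U$;
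- *constructive* if it is continuous and has the following property: whenever $m\notin C(U)$ is a prolongation and all prolongations properly dividing $m$ lie in $C(U)$, no $w\in C(U)$ satisfies $m\in C_{U\cup\{w\}}(w)$;
- *Noetherian* if every $U$ is contained in a finite set $N$ with $C(N)=\langle U\rangle$.

### Bases

Let $H\subset P\setminus\{0\}$ be finite and $U=\operatorname{lm}H$. Each $h\in H$ inherits the multiplicative variables of $\operatorname{lm}h$. Its prolongations are the products $x\star h$ with $x$ non-multiplicative. The *involutive span* $V(H)$ is the left $k$-span of the products $t\star h$, where $h\in H$ and $t$ is a monomial in the multiplicative variables of $h$.

Call $H$ *autoreduced* ("involutively head autoreduced" in [S1]) if $\operatorname{lm}h\notin C_U(\operatorname{lm}h')$ for all distinct $h,h'\in H$. The cones are then disjoint by (D1), so the products spanning $V(H)$ have distinct leading monomials. Hence:

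> **(1)** If $H$ is autoreduced, every nonzero $f\in V(H)$ is a combination $\sum c_it_i\star h_i$ of these products in which the first has leading monomial $\operatorname{lm}f$ and the others have smaller ones. In particular, $\operatorname{lm}f\in C_U(\operatorname{lm}h_1)$.

An *involutive basis* of a left ideal $I$ is an autoreduced set $H\subset I$ with $C(\operatorname{lm}H)=\operatorname{lm}(I\setminus\{0\})$.

### The algorithm

A *reduction step* in a finite set $G$ takes distinct $h,h'\in G$ with $\operatorname{lm}h=t\operatorname{lm}h'$. It replaces $h$ by $h-ct\star h'$, where $c\in k$ cancels the leading term, and discards a zero result. The step is *involutive* if the variables of $t$ are multiplicative for $h'$ in $G$.

A step preserves the left ideal and does not shrink $\langle\operatorname{lm}G\rangle$. Every sequence of steps is finite, since $\prec$ is a well-order.

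Here is Algorithm 3 of [S1], with a finite input $F\subset P$.

> Apply reduction steps to $F\setminus\{0\}$ to obtain an autoreduced set $H$.
>
> While some prolongation of $H$ lies outside $V(H)$:
>
> 1. Choose such a prolongation $f$ with least leading monomial.
> 2. Let $g$ be an involutive normal form of $f$ modulo $H$.
> 3. Replace $H$ by $\operatorname{Auto}(H\cup\{g\})$.
>
> Return $H$.

Full and head normal forms are both allowed. We use only that $f-g\in V(H)$, so that $g\neq0$, and that
$$\operatorname{lm}g\preceq\operatorname{lm}f,\qquad \operatorname{lm}g\notin C(\operatorname{lm}H).$$

The subroutine Auto returns an autoreduced set generating the same left ideal. We consider two versions. Both leave an autoreduced input unchanged. On any other input:

- the **thorough** version applies reduction steps until none is possible;
- the **plain** version, suggested in [S1], applies involutive steps until none is possible.

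### Results

**Theorem 1.** *Let $P$ be an algebra of solvable type, and let the division be constructive and Noetherian. For every finite $F\subset P$, the algorithm terminates with an involutive basis of the left ideal $I$ generated by $F$, in each of the following cases:*

*(a) Auto is thorough.*

*(b) Auto is plain, and the division satisfies*

> **(R)** *If $u\ne v$ and $v\in C_{\{u,v\}}(u)$, then adjoining $v$ to a finite set containing $u$ changes no cone of that set.*

Part (a) has exactly the hypotheses and conclusion of [S1, Theorem 7.4]. Condition (R) holds for every division named in [S1]:

- **Globally defined divisions**, such as Pommaret's, have cones independent of the set.
- **Janet's division** makes $x_i$ multiplicative for $u$ when $\deg_{x_i}u$ is maximal among the elements agreeing with $u$ in all later variables. **Thomas's division** takes the maximum over all elements. For both, (R) is vacuous: if $u$ properly divides $v$, the last variable in which they differ is non-multiplicative for $u$. The call to Auto then never does anything, so the two versions of the algorithm coincide.
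- **The lift** of a division satisfying (R) [S1, Proposition 9.3] also satisfies (R). The lift treats a new variable $x_0$ by Thomas's rule, and the other variables by the given division after setting $x_0=1$. The premise of (R) forces $\deg_{x_0}u=\deg_{x_0}v$. So adjoining $v$ preserves the maximal $x_0$-degree, and (R) for the given division handles the other variables.

**Theorem 2.** *Condition (R) cannot be deleted from (b). There are a constructive Noetherian division in five commuting variables and an input of five monomials on which the algorithm with plain Auto never terminates.*

## 3. Proof of Theorem 1

**Lemma.** *Let $H$ be autoreduced and $w$ a monomial. Suppose that $V=V(H)$ contains every prolongation of $H$ with leading monomial $\preceq w$. Then $V$ contains every product $p\star h$, with $p\in P$ and $h\in H$, whose leading monomial is $w$.*

*Proof.* By induction on $w$, all such products with leading monomial $\prec w$ lie in $V$. The graph on $\operatorname{lm}H$ is finite and acyclic. So, by a second induction, we may assume the claim for this $w$ and every $h'$ with $\operatorname{lm}h\to\operatorname{lm}h'$.

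Let $t=\operatorname{lm}p$. It suffices to find one $q$ with $\operatorname{lm}q=t$ and $q\star h\in V$. Indeed, if $c\in k$ cancels the leading term in $p-cq$, then $(p-cq)\star h\in V$ by the first induction.

If all variables of $t$ are multiplicative for $h$, take $q=t$. Otherwise write $t=sx$ with $x$ non-multiplicative, and take $q=s\star x$. Since $\operatorname{lm}(x\star h)$ divides $w$, we have $x\star h\in V$. Write $x\star h=\sum c_it_i\star h_i$ as in (1). Then $\operatorname{lm}h\to\operatorname{lm}h_1$, and
$$q\star h=\sum_i\bigl(s\star(c_it_i)\bigr)\star h_i .$$
The first summand lies in $V$ by the second induction. The others lie in $V$ by the first. ∎

### Correctness

The set $H$ always generates $I$. When the algorithm stops, the lemma applies to every $w$, so $V(H)=I$. By (1), $H$ is an involutive basis.

### Termination

Suppose that the algorithm runs forever. The set $\langle\operatorname{lm}H\rangle$ never shrinks, so it is eventually a constant $J$. Discard the earlier iterations. From now on every leading monomial lies in $J$, including those that occur inside Auto.

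**Step 1: the inserted monomials.** Consider one iteration, and put $U=\operatorname{lm}H$ and $m=\operatorname{lm}f$. Every $w\in J$ is the leading monomial of some product $t\star h$. The choice of $f$, the lemma and (1) therefore give
$$w\in J,\ \ w\prec m\quad\Longrightarrow\quad w\in C(U).\tag{2}$$
Since $\operatorname{lm}g\in J\setminus C(U)$ and $\operatorname{lm}g\preceq m$, we get $\operatorname{lm}g=m\notin C(U)$. We call $m$ the *inserted* monomial. It has the following property.

> **(∗)** If $W$ is finite and $U\subseteq W\subseteq J$, then $m$ has no involutive divisor in $W$ other than itself.

Indeed, such a divisor $w$ lies in $C(U)$ by (2), and $m\in C_W(w)\subseteq C_{U\cup\{w\}}(w)$ by (D2). By (2) again, all prolongations properly dividing $m$ lie in $C(U)$. This contradicts constructivity.

**Step 2: only finitely many reduction steps occur.**

*Case (a).* A call to Auto that makes a step returns a set whose leading monomials are the minimal generators of $J$. Suppose that a later call also makes a step, and take the first such call. The leading monomials of its input are distinct. They consist of the minimal generators and the monomials inserted since. The former have no proper divisors in $J$, and the latter have no proper involutive divisors by (∗). So the input is autoreduced, a contradiction.

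*Case (b).* At any moment, let $U'$ be the current set of leading monomials. Let $W\subseteq J$ be the set of all leading monomials present so far. Each $v\in W\setminus U'$ disappeared in an involutive step by a proper divisor $u\in W$, and $v\in C_{\{u,v\}}(u)$ by (D2).

Delete the elements of $W\setminus U'$ from $W$ in decreasing order. Each $v$ is deleted while its $u$ is still there. By (R), the elements of $U'$ thus have the same cones in $U'$ as in $W$. Hence, by (∗), an inserted monomial never disappears.

Now list the current leading monomials with multiplicity, omitting one copy of each inserted monomial. An insertion leaves this finite list unchanged, and a reduction step lowers or deletes an entry. So there are only finitely many steps.

**Step 3: only finitely many insertions occur.** Start at an iteration after which there are no reduction steps. By Noetherianity, choose a finite $N\supseteq\operatorname{lm}H$ with $C(N)=J$. As long as $\operatorname{lm}H\subseteq N$, the next inserted monomial has an involutive divisor in $N$, and so belongs to $N$ by (∗). Thus $\operatorname{lm}H$ grows strictly forever inside the finite set $N$, which is impossible. ∎

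## 4. Proof of Theorem 2

This section is not needed for Theorem 1.

### The division

Use commuting variables $t_0,t_1,t_2,x,y$, with indices modulo 3. Put
$$a_i=xt_i,\qquad b_i=yt_i,\qquad v_i=xyt_i,\qquad \Omega=\bigcup_i\{t_i,a_i,b_i,v_i\}.$$
For a finite set $U$, let $D=D(U)$ be the least common multiple of $t_0t_1t_2xy$ and the elements of $U$. The basic rule is a variant of Thomas's.

- **(M0)** A variable $z$ is multiplicative for $u$ if $\deg_zu=\deg_zD$.

When $U\subseteq\Omega$, and only then, there are three more rules.

- **(M1)** $x$ is multiplicative for $t_i$ if $v_{i-1},v_i\notin U$.
- **(M2)** $y$ is multiplicative for $t_i$ if $v_i\notin U$, and also if $v_{i+1},b_i\notin U$.
- **(M3)** $x$ is multiplicative for $b_i$ if $v_{i-1}\notin U$.

No other variables are multiplicative.

By (M0), every prolongation divides $D$, and a monomial $w$ lies in a cone exactly when $\gcd(w,D)$ does. So a cone is determined by its *trace*, the set of divisors of $D$ that it contains. The trace of $C_U(u)$ is $\{u\}$, except possibly when $U\subseteq\Omega$ and $u\in\{t_i,b_i\}$. In that case it is contained in $\{t_i,a_i,b_i,v_i\}$.

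**(D1).** By this description of traces, only a pair $t_i,b_i\in U\subseteq\Omega$ needs checking. If their cones meet, then $y$ is multiplicative for $t_i$, so $v_i\notin U$ by (M2). By (M1) and (M3), $x$ is then multiplicative for both or for neither. Hence $C_U(b_i)\subseteq C_U(t_i)$.

**(D2).** Each rule that applies to $u$ in $U$ still applies in any subset containing $u$.

**Noetherianity.** For nonempty $U$, let $N$ be the set of divisors of $D$ in $\langle U\rangle$. Then $U\subseteq N$ and $D(N)=D$. Each $w\in\langle U\rangle$ lies in the cone of $\gcd(w,D)\in N$, so $C(N)=\langle U\rangle$.

**Continuity.** Consider an edge $u\to u'$, given by a prolongation $zu\in C_U(u')$. If $u'=zu$, the edge raises the degree.

Otherwise $U\subseteq\Omega$ and $zu\in\{a_i,b_i,v_i\}$ for some $i$. If $zu$ were $a_i$ or $b_i$, then $u=u'=t_i$, which is impossible because $z$ is non-multiplicative for $u$. So $zu=v_i$. Each of $x,y$ is then multiplicative for $u'$: by (M0) if it divides $u'$, and because $v_i\in C_U(u')$ if it does not. Thus every prolongation of $u'$ involves two different $t$'s and lies in no cone, so $u'$ has no outgoing edge.

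Every edge therefore raises the degree or ends in a sink, and the graph is acyclic.

**Constructivity.** Suppose that $m\notin C(U)$ is a prolongation, $w\in C(U)$ and $m\in C_{U\cup\{w\}}(w)$. Then $w\ne m$ and $w\notin U$. Since $m$ divides $D(U)$, the trace of $C_{U\cup\{w\}}(w)$ contains both $w$ and $m$. So $U\cup\{w\}\subseteq\Omega$ and $w\in\{t_i,b_i\}$ for some $i$.

As $w\in C(U)\setminus U$, it has a proper divisor in $U$. Hence $w=b_i$ and $t_i\in U$. It follows that $m=v_i$, and that $v_{i-1}\notin U$ by (M3). Also $v_i=m\notin U$. Now (M1) and (M2) give $m\in C_U(t_i)$, a contradiction.

### The run

Give $y$ weight 1, $x$ weight 2 and each $t_i$ weight 4. Take any term order refining the weight. The monomials $b_i,a_i,v_i$ have weights $5,6,7$. For $U\subseteq\Omega$, a prolongation outside $\Omega$ involves two $t$'s and has weight at least 8. So the algorithm selects a missing prolongation in $\Omega$ whenever there is one.

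On a set of monomials, the selected prolongation is its own normal form, and a reduction step just deletes a monomial. Start from
$$F=\{t_0,t_1,t_2,a_0,v_0\}.$$
The three $t_i$ are always present. The middle columns show which of $x,y$ are multiplicative for them.

| Other elements | $t_0$ | $t_1$ | $t_2$ | Next action |
|---|---|---|---|---|
| $a_0,v_0$ | $y$ | $y$ | $x,y$ | insert $a_1=xt_1$ |
| $a_0,v_0,a_1$ | $y$ | $y$ | $x,y$ | insert $v_1=ya_1$ |
| $a_0,v_0,a_1,v_1$ | none | $y$ | $y$ | insert $b_0=yt_0$, since $b_0\prec a_2$ |
| $a_0,v_0,a_1,v_1,b_0$ | none | $y$ | $y$ | delete $v_0$, which lies in the cone of $b_0$ |
| $a_0,a_1,v_1,b_0$ | $x,y$ | $y$ | $y$ | delete $a_0,b_0$, which lie in the cone of $t_0$ |
| $a_1,v_1$ | $x,y$ | $y$ | $y$ | |

The sets in rows 1, 2, 3 and 6 are autoreduced. Rows 4 and 5 take place inside one call to Auto. Every action is forced, apart from the order of the last two deletions, which does not affect the result.

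The last row is the first with all indices increased by one. The rules and weights are invariant under this shift, and no tie between weights had to be broken. So the algorithm returns to $F$ after nine iterations and never stops. ∎

The example also locates the error in [S1, Remark 6.9], namely the assertion $\mu^{(a_2)}\mid\mu^{(k)}$. Here these exponents belong to the monomials $xt_0$ and $yt_0$.

## 5. A complement on semigroup orders

In [S1, Theorem 9.11], the algorithm is run on a homogenised finite generating set to show that strong Janet bases exist for *semigroup orders*, where $1$ need not be the least monomial. That existence statement needs neither homogenisation nor the algorithm.

**Proposition 3.** *In an algebra of solvable type for a semigroup order, every finitely generated left ideal $I$ has a finite generating set with distinct leading monomials whose Janet cones partition $J=\operatorname{lm}(I\setminus\{0\})$.*

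*Proof.* Gaussian elimination in the $k$-span of a finite generating set gives generators with distinct leading monomials. By Dickson's lemma, some monomial $D$ is divisible by these and by all minimal generators of $J$. Let $N$ be the set of divisors of $D$ in $J$. For each monomial of $N$ not yet represented, add one element of $I$ with that leading monomial.

A variable $z$ with $\deg_zu=\deg_zD$ is Janet multiplicative for $u\in N$. So each $w\in J$ lies in the cone of $\gcd(w,D)\in N$. Distinct elements of $N$ have disjoint cones, because the last variable in which they differ is non-multiplicative for the one with the smaller exponent. ∎
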